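\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[Zero entropy shifts with several holes]{Unique multiple base expansions and zero entropy shifts with several holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unique expansions in a system with $m+1$ digits and bases form, up to a countable set, a shift with $m$ lexicographic holes. For one hole, the shifts with zero entropy are described by three substitutions. We prove that a finite description exists for any number of holes: there is a finite graph, labelled by substitutions, whose infinite paths generate exactly the non-empty shifts with zero entropy. In such a shift, the number of return words to a factor of any sequence is bounded in terms of the number of holes. Moreover, every sequence has factor complexity $O(n\log n)$, and this order is attained. The results apply on the whole critical boundary between countable and uncountable univoque sets. They also apply to all piecewise monotone interval maps, with any number of discontinuities and turning points.
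\end{abstract}

\maketitle

\section{Introduction}

An \emph{alphabet--base system} $\cS=\{(d_0,q_0),\dots,(d_m,q_m)\}$, with real digits $d_j$ and bases $q_j>1$, gives rise to the expansions
\[
\pi_{\cS}(u_1u_2\cdots)=\sum_{k=1}^\infty\frac{d_{u_k}}{q_{u_1}q_{u_2}\cdots q_{u_k}},\qquad u_k\in\{0,\dots,m\}.
\]
A basic problem is to understand how the set $U_{\cS}$ of unique expansions passes from being countable to having positive entropy. For two digits and one base, Glendinning and Sidorov~\cite{GS01} showed that this happens at the Komornik--Loreti constant, which is defined by the Thue--Morse word. Komornik, Steiner and Zou~\cite{KSZ} solved the problem for two digits and two bases; see~\cite{LSZ} for the dimension theory. Their main tool is a description of the binary shifts with one hole and zero entropy by three substitutions, which simplifies earlier results of \cite{LM,GS15}. They asked what can be said for $m\ge2$. For three digits and one base, related thresholds were found in \cite{KLP,Ste}.

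The same problem is classical in one-dimensional dynamics, because the itineraries of a piecewise monotone map form a shift with finitely many holes~\cite{Hof}. For continuous maps, zero entropy is governed by period doubling~\cite{Mis}. For maps with two monotone branches and one discontinuity, Glendinning~\cite{Gle} described the renormalizations on the boundary of chaos by a subshift of finite type. With more discontinuities, the class of zero entropy maps is much larger. It contains all interval exchanges and all interval translation maps~\cite{BK}, and these can be combined with period doubling. Interval exchanges have a finite renormalization scheme, the Rauzy induction~\cite{Rau}, but it relies on injectivity. A first return map of a non-injective map can have infinitely many branches.

We show that a finite scheme exists nevertheless, for any number of holes (Theorem~\ref{t:graph}). There are two reasons for this. First, when the entropy is zero, a single orbit uses only boundedly many branches of a first return map. Second, the influence of all the other branches on the entropy can be stored in a bounded amount of data. The first fact also leads to a sharp bound for the complexity of individual orbits (Theorem~\ref{t:orbit}). We are not aware of earlier results of either kind for general maps with several discontinuities.

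Several of our tools are borrowed. The frames of Section~\ref{s:frames} are a symbolic form of the nice intervals of Martens~\cite{Mar}, and our induction is modelled on that of Rauzy. The automaton in Section~\ref{s:complexity} is a variant of Hofbauer's Markov diagram~\cite{Hof}. The relation between entropy and horseshoes goes back to \cite{Mis,Hof}; we prove the form that we need. Desubstitution by return words is due to Durand~\cite{Dur}, the infinite products in \eqref{e:product} are of the type used by Dumont and Thomas~\cite{DT}, and finite graphs of substitutions describe other classes of subshifts in the work of Leroy~\cite{Ler}.

\section{Statement of the main results}

Let $A=\{0,\dots,m\}$, and let $T$ be the shift on $A^\infty$. The sequences $T^nu$, $n\ge0$, are the \emph{suffixes} of~$u$. In order to allow decreasing branches, we give each letter a sign, and we define the sign of a word as the product of the signs of its letters. For letters $a<b$, we put $wa\cdots<wb\cdots$ if $w$ is positive and $wa\cdots>wb\cdots$ if $w$ is negative. When all signs are positive, this is the lexicographic order. In all cases, the order is complete and induces the product topology, and $x\mapsto wx$ maps $A^\infty$ monotonically onto the cylinder~$[w]$, which is an interval.

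For $r\ge1$ and a tuple $\be=(e_1,\dots,e_{2r})$ of sequences, called \emph{endpoints}, set
\[
K_{\be}:=\bigcup_{j=1}^r\,[e_{2j-1},e_{2j}],\qquad
\Omega_{\be}:=\{u\in A^\infty: T^nu\in K_{\be}\ \text{for all}\ n\ge0\}.
\]
The shifts avoiding $r-1$ open intervals are of this form. We write $h$ for the topological entropy. The tuple $\be$ is \emph{tight} if all endpoints belong to $\Omega_{\be}$. Every non-empty $\Omega_{\be}$ is given by a tight tuple: shrink each interval meeting $\Omega_{\be}$ to the convex hull of its intersection with $\Omega_{\be}$, and replace the other intervals by copies of one of these.

A \emph{substitution graph with $\ell$ outputs} is a finite directed graph with a root and the following labels. Each vertex $v$ has a finite alphabet $B_v$, that of the root being~$A$. Each arrow $v\to v'$ has a label $(\sigma;p_1,\dots,p_\ell)$, where $\sigma:B_{v'}^*\to B_v^*$ is a non-erasing substitution and $p_i\in B_v^*$. An infinite path from the root, with labels $(\sigma_n;p_{n,1},\dots,p_{n,\ell})_{n\ge1}$, \emph{generates} the tuple given by
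\begin{equation}\label{e:product}
e_i=p_{1,i}\;\sigma_1(p_{2,i})\;\sigma_1\sigma_2(p_{3,i})\cdots\qquad(1\le i\le\ell),
\end{equation}
provided that all these products are infinite words.

\begin{theorem}\label{t:graph}
For every signed alphabet $A$ and every $r\ge1$, there is a substitution graph $\Gamma_{A,r}$ with $2r$ outputs such that
\begin{enumerate}[\upshape(i)]
\item every tuple $\be$ generated by $\Gamma_{A,r}$ satisfies $h(\Omega_{\be})=0$;
\item every tight tuple $\be$ with $h(\Omega_{\be})=0$ is generated by $\Gamma_{A,r}$.
\end{enumerate}
All labels of $\Gamma_{A,r}$ satisfy $|\sigma(b)|\le2$ for each letter $b$, and $|p_i|\le1$.
\end{theorem}

\begin{example}
The substitutions of~\cite{KSZ} are
\[
L:0\mapsto0,\ 1\mapsto10,\qquad M:0\mapsto01,\ 1\mapsto10,\qquad R:0\mapsto01,\ 1\mapsto1.
\]
Join the root by an arrow $(\mathrm{id};0,1)$ to a second vertex with the three loops
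\[
(L;\varepsilon,0),\qquad(M;1,0),\qquad(R;1,\varepsilon),
\]
where $\varepsilon$ is the empty word. Both products are infinite if and only if the path does not end with $L^\infty$ or $R^\infty$. By \cite[Theorem~2.5\,(iv)]{KSZ}, this graph generates exactly the pairs $(a,b)\in[0]\times[1]$ for which the shift avoiding the interval $(a,b)$ is uncountable with zero entropy.
\end{example}

In contrast to this example, $\Gamma_{A,r}$ comes from a finiteness argument, and we do not list its vertices.

Let $p_u(n)$ be the number of factors of length $n$ of a sequence~$u$, and let $\omega(u)$ be the set of limit points of $(T^nu)_{n\ge0}$. A \emph{return word} to $w$ in $u$ is a word $u_{n+1}\cdots u_{n'}$, where $n<n'$ are consecutive times at which the orbit of $u$ visits~$[w]$.

\begin{theorem}\label{t:orbit}
Let $\be$ be a tuple of $2r$ sequences with $h(\Omega_{\be})=0$, and let $u\in\Omega_{\be}$.
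\begin{enumerate}[\upshape(i)]
\item Every word has at most $(14r+5)^{4r+1}$ return words in~$u$.
\item We have $p_u(n)\le C_r\,n\log n$ for all $n\ge2$, where $C_r$ depends only on~$r$.
\item The subshift $\omega(u)$ is minimal. Every infinite minimal subshift of $\Omega_{\be}$ contains an endpoint. If $\Omega_{\be}$ contains an endpoint that is not eventually periodic, then it is uncountable; otherwise, all its elements are eventually periodic.
\end{enumerate}
The order $n\log n$ in \textup{(ii)} is attained for $r=2$ and $A=\{0,1\}$.
\end{theorem}

Thus there is a gap: either $\Omega_{\be}$ contains a sequence of exponential complexity, or all its sequences have complexity $O(n\log n)$.

Both theorems apply to an interval map with $r$ continuous, strictly monotone branches. Indeed, give each letter the sign of its branch. By~\cite{Hof}, the closure of the set of itineraries is then $\Omega_{\be}$, where the tight tuple $\be$ consists of the one-sided itineraries of the endpoints of the branches. Hence the kneading data of all such maps with zero entropy are generated by finitely many finite graphs, one for each choice of signs.

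We now return to expansions, with all signs positive and $\overline{c}=ccc\cdots$. A system $\cS$ is \emph{regular} if $\pi_{\cS}(j\overline0)$ and $\pi_{\cS}(j\overline m)$ are strictly increasing in $j$ and $\pi_{\cS}((j{+}1)\overline0)\le\pi_{\cS}(j\overline m)$ for $j<m$. For a regular system, \cite[Corollary~1.3]{KLZ} provides sequences $\alpha^j$, $\gamma^j$ such that $u\in U_{\cS}$ if and only if, for all $n\ge1$,
\begin{equation}\label{e:lex}
T^nu<\alpha^{u_n}\ \text{ whenever }u_n<m,\qquad T^nu>\gamma^{u_n}\ \text{ whenever }u_n>0.
\end{equation}
The corresponding weak inequalities define the subshift
\[
V_{\cS}=\Omega_{(\overline0,\,0\alpha^0,\,1\gamma^1,\,1\alpha^1,\,\dots,\,m\gamma^m,\,\overline m)},
\]
and $V_{\cS}\setminus U_{\cS}$ is countable.

\begin{theorem}\label{t:exp}
Let $\cS$ be a regular system with $m+1$ digits.
\begin{enumerate}[\upshape(i)]
\item The set $U_{\cS}$ has zero entropy if and only if $V_{\cS}=\Omega_{\be}$ for a tuple $\be$ generated by $\Gamma_{A,m+1}$. In this case, Theorem~\ref{t:orbit} holds for all unique expansions, with $r=m+1$.
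\item This is the case whenever $\cS$ is a limit of systems with countable univoque sets, in particular on the boundary between countable and uncountable univoque sets.
\end{enumerate}
\end{theorem}

In Section~\ref{s:frames}, we bound the number of branches used by an orbit, and in Section~\ref{s:complexity} we estimate the complexity. The induction is set up in Section~\ref{s:induction}. The proofs are completed in Section~\ref{s:proofs}, and the last section contains some questions.

\section{Frames and return words}\label{s:frames}

We write $K=K_{\be}$, and $E$ for the set of endpoints. Note that
\begin{equation}\label{e:in}
\text{an interval that meets $K$ and does not meet $E$ is contained in $K$.}
\end{equation}
A \emph{horseshoe} is a set $\{z,z'\}^\infty$, where $z,z'$ are words with $zz'\ne z'z$. We call $\be$ \emph{tame} if $\Omega_{\be}$ contains no horseshoe. Clearly, $h(\Omega_{\be})=0$ implies that $\be$ is tame. The converse is shown in Proposition~\ref{p:closed}.

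A \emph{frame} is a finite family $\cU$ of disjoint non-empty clopen intervals, called \emph{cells}, such that
\[
wV'\subseteq V\quad\text{or}\quad wV'\cap V=\emptyset
\]
for all cells $V,V'$ and all non-empty words~$w$. For example, any family of cylinders of equal length is a frame, and so is any subfamily of a frame.

Let $U$ be the union of the cells. An \emph{entrance} is a pair $(w,V)$ of a non-empty word and a cell such that $w'V\cap U=\emptyset$ for all proper non-empty suffixes $w'$ of~$w$. Its \emph{domain} is the interval $wV$. A sequence lies in this domain if and only if it starts with $w$ and its first visit to $U$ at a positive time occurs at time $|w|$, in~$V$. Therefore, distinct entrances have disjoint domains. If $(w,V)$ is an entrance, then so is $(w',V)$ for each non-empty suffix $w'$ of~$w$.

An \emph{edge} from $V'$ to $V$ is an entrance $(w,V)$ with $wV\subseteq V'$. There may be infinitely many edges. A path of edges \emph{spells} the concatenation of their words. By compactness, the sequence spelled by an infinite path lies in the domain of its first edge. An edge is \emph{used} by $u$ if its domain contains a suffix of~$u$.

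Let $w$ be a non-empty word with $wV\subseteq U$. By the frame property, all points of $wV$ visit the same cells at the same times, up to time $|w|$. Hence
\begin{equation}\label{e:path}
\begin{gathered}
\text{$w$ is spelled by a unique path ending at $V$,}\\
\text{and $wV$ lies in the domain of its first edge.}
\end{gathered}
\end{equation}
It follows that we obtain another frame if we \emph{cut} the cells at finitely many ends of edge domains, since each edge domain lies on one side of each cut.

\begin{proposition}\label{p:edges}
Let $\be$ be tame, and let $\cU$ be a frame with $k$ cells. Then each $u\in\Omega_{\be}$ uses at most
\[
N(r,k):=k\,(14r+3k+2)^{4r+k}
\]
edges of~$\cU$.
\end{proposition}

\begin{proof}
For each $e\in E$ that lies in an entrance domain $wV$, mark the point $T^{|w|}e$. The \emph{atoms} are the marked singletons and the maximal subintervals of cells without marked points. Their number $t$ is at most $4r+k$. A \emph{piece of type $\alpha$} is a set $w\alpha$, where $(w,V)$ is an edge and $\alpha\subseteq V$ is an atom. It is \emph{used} if it contains a suffix of~$u$.

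Call a word $z$ \emph{safe} for a set $P$ if $z'P\subseteq K$ for all non-empty suffixes $z'$ of~$z$. If $w\alpha$ is a used piece, then $w$ is safe for~$\alpha$. This is clear if $\alpha$ is a singleton. Otherwise, for each non-empty suffix $w'$ of $w$, the interval $w'\alpha$ contains a suffix of $u$ and no endpoint, so \eqref{e:in} applies.

\smallskip\noindent
\emph{Step 1: an order on the atoms.}
Write $\alpha\rightsquigarrow\beta$ if $z\beta\subseteq\alpha$ for some, possibly empty, word $z$ that is safe for~$\beta$. This relation is reflexive and transitive. Write $\alpha\succ\beta$ if $\alpha\rightsquigarrow\beta$ holds and $\beta\rightsquigarrow\alpha$ does not. Then
\begin{equation}\label{e:two}
\begin{gathered}
\text{if $z_1,z_2$ are safe for $\beta$ and $z_1\beta$, $z_2\beta$ are disjoint subsets of $\alpha$,}\\
\text{then $\alpha\succ\beta$.}
\end{gathered}
\end{equation}
Indeed, suppose that $z\alpha\subseteq\beta$, with $z$ safe for~$\alpha$. The words $y_i=z_iz$ are safe for $\alpha$, and $y_1\alpha$, $y_2\alpha$ are disjoint subsets of~$\alpha$. Hence $y_1y_2\alpha$ and $y_2y_1\alpha$ are disjoint, so $y_1y_2\ne y_2y_1$. All finite products of $y_1,y_2$ are safe for $\alpha$, and $K$ is closed. Thus $\{y_1,y_2\}^\infty\subseteq\Omega_{\be}$, contradicting tameness.

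\smallskip\noindent
\emph{Step 2: many pieces of one type force a piece of higher type.}
Let $H$ be a cell of a frame obtained from $\cU$ by cutting, and let $c=2r+3t+1$. We claim that if $H$ contains more than $c$ used pieces of type $\beta$, then it contains a used piece of some type $\alpha\succ\beta$.

Let $E'$ consist of $E$ and the infima and suprema of all atoms. For each sequence in $E'\cup\{u\}$, consider the first point of its orbit that lies in $H$, if there is one; here time $0$ is included. Discard the at most $2r+2t+1$ pieces containing these points. More than $t$ used pieces of type $\beta$ remain in~$H$.

Let $P=w\beta$ be one of them, with $T^nu\in P$. Since this is not the first visit of $u$ to $H$, there is a largest $n'<n$ with $T^{n'}u\in H$. The point $T^{n'}u$ lies in a used piece $v\alpha\subseteq H$, and $u_{n'+1}\cdots u_n=vz$ for a possibly empty word~$z$. For each non-empty suffix $z'$ of $z$, the set $z'H$ contains a point outside $H$, by the maximality of~$n'$. As $\{H\}$ is a frame, $z'H$ is disjoint from~$H$.

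Consequently, for every suffix $z'$ of $z$, including the empty one, the points of $z'P$ make their first visit to $H$ in~$P$. Since $P$ was not discarded, $z'P$ does not meet~$E'$. By \eqref{e:in}, $z$ is safe for~$P$. Moreover, the interval $zP$ meets $\alpha$ and contains neither $\inf\alpha$ nor $\sup\alpha$, so $zP\subseteq\alpha$. Thus $zw$ is safe for $\beta$, and $zw\beta\subseteq\alpha$.

Two of the remaining pieces give the same atom~$\alpha$. The two corresponding sets $zP$ are disjoint, because their points first visit $H$ in different pieces. Now \eqref{e:two} proves the claim.

\smallskip\noindent
\emph{Step 3: counting.}
Number the atoms so that $\alpha_i\succ\alpha_j$ implies $i<j$. Let $N_j$ be the number of edges whose domain contains a used piece of type $\alpha_i$ for some $i\le j$, with $N_0=0$. If $N_{j-1}$ is finite, then removing the corresponding domains from the cells leaves at most $k+N_{j-1}$ intervals~$H$. By Step~2, each of them contains at most $c$ used pieces of type~$\alpha_j$. Hence $k+N_j\le(c+1)(k+N_{j-1})$, and $N_t\le k(c+1)^t\le N(r,k)$.
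\end{proof}

\begin{lemma}\label{l:omega}
Let $\be$ be tame and $u\in\Omega_{\be}$. Then the orbit of $u$ visits every open set meeting $\omega(u)$ with bounded gaps, and $\omega(u)$ is minimal. It is finite if $u$ is eventually periodic, and uncountable otherwise.
\end{lemma}

\begin{proof}
The edges of the frame $\{[w]\}$ used by $u$ correspond to the return words to~$w$. By Proposition~\ref{p:edges}, a word occurring infinitely often in $u$ therefore occurs with bounded gaps. These words are the factors of $\omega(u)$, and each of them occurs in every point of $\omega(u)$. This proves the first sentence. An infinite minimal subshift is perfect, hence uncountable. If $\omega(u)$ is an orbit of period $\ell$, then all late factors of $u$ of length $\ell+1$ occur in it, so $u_{n+\ell}=u_n$ for large~$n$.
\end{proof}

\section{Complexity and entropy}\label{s:complexity}

We use the theorem of Fine and Wilf~\cite{FW}: a word of length at least $\ell+\ell'$ with periods $\ell$ and $\ell'$ has period $\gcd(\ell,\ell')$. A word is \emph{primitive} if it is not a power of a shorter word.

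\begin{lemma}\label{l:stretch}
Let $\be$ be tame, and let $W$ be the set of prefixes of length $n$ of the endpoints. Let $z$ be a finite factor or a suffix of a sequence in $\Omega_{\be}$. If no word of $W$ occurs in $z$, then $z$ has at most $4rn+14rn\,(1+\log_2(2rn))$ distinct factors of length~$n$.
\end{lemma}

\begin{proof}
Let $P$ be the set of all finite prefixes of the endpoints, and let $s(w)$ be the longest suffix of $w$ that belongs to~$P$. Then $s(wa)=s(s(w)a)$ for each letter~$a$. Call $w$ \emph{bad} if $[w]\cap K=\emptyset$. By \eqref{e:in}, a bad word without bad proper prefixes has the form $pa$ with $p\in P$, $a\in A$.

Consider the automaton with set of states $P$ and with a transition $p\to s(pa)$, labelled $a$, whenever $pa$ has no bad suffix. By the preceding remark, the label of a path has no bad factor. Hence the label of an infinite path belongs to $\Omega_{\be}$. Since a path is determined by its initial state and its label, two different first return paths to one state would give a horseshoe. Therefore, the simple cycles are disjoint, and a path never returns to a cycle after leaving it.

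Let us count the cycles. If a cycle through $p$ has label $v$, then $p=s(v^i)$ for all large~$i$. So the states of a cycle are factors of $\overline v$, the label of a simple cycle is primitive, and the labels of different simple cycles are not cyclic permutations of each other. Consider the simple cycles with length in $[2^j,2^{j+1})$. There are at most $12r\,2^j$ states of length less than $6\cdot2^j$, so at most $12r$ of these cycles consist only of such states. For each of the others, some endpoint starts with the cube of a cyclic permutation of the label. By the theorem of Fine and Wilf, a sequence cannot start with the cubes of two different primitive words with lengths in $[2^j,2^{j+1})$. Altogether, there are at most $14r$ simple cycles with length in this range.

The word $z$ labels a path starting at the empty word. This path stays among the at most $2rn$ states of length less than~$n$. It thus consists of at most $2rn$ transitions outside cycles and of at most $14r(1+\log_2(2rn))$ runs around disjoint cycles, whose lengths sum to at most $2rn$. At most $\ell+n$ distinct factors of length $n$ start within a run around a cycle of length~$\ell$. Summing up gives the bound.
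\end{proof}

\begin{proposition}\label{p:complexity}
If $\be$ is tame, then $p_u(n)\le C_r\,n\log n$ for all $u\in\Omega_{\be}$ and $n\ge2$.
\end{proposition}

\begin{proof}
With $W$ as above, the cylinders $[w]$, $w\in W$, form a frame with at most $2r$ cells. Let $i<i'$ be consecutive times at which $u$ visits this frame. The factors of length $n$ starting strictly between these visits are the factors of length $n$ of $u_{i+2}\cdots u_{i'+n-1}$. This word contains no word of $W$, and it is determined by the edge whose domain contains $T^iu$. Two further words account for the factors starting before the first and after the last visit. By Proposition~\ref{p:edges}, each factor of $u$ of length $n$ therefore lies in $W$ or occurs in one of at most $N(r,2r)+2$ words to which Lemma~\ref{l:stretch} applies.
\end{proof}

\begin{example}\label{ex:sharp}
Let $a=0110\cdots$ and $b=1001\cdots$ be the fixed points of $M$, and let $\Omega=\Omega_{(\overline0,a,b,\overline1)}$. Then $h(\Omega)=0$ by \cite[Theorem~2.5\,(iv)]{KSZ}.

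We have $M(\Omega)\subseteq\Omega$. Indeed, $M$ is increasing and fixes $a,b$, and the suffixes of $M(v)$ at odd times start with $001$, $010$, $101$ or $110$. Also, if $v\in\Omega$ starts with $0$, then $0v\le v$, so $0v\in\Omega$. Since $\Omega$ is closed, it contains
\[
u=0\,M(0)^2\,M^2(0)^4\,M^3(0)^8\cdots.
\]
The word $M^j(0)$ is primitive, because its length is $2^j$ and, for $j\ge1$, its two halves differ. The sequence $u$ contains $M^j(0)^{2^j+1}$ followed by the letter~$1$, which breaks the period.

Let $n=4^i$, $i\le j\le2i-2$ and $n/2\le\ell<n$. Take the factor of length $n$ that starts with the last $\ell$ letters of this occurrence of $M^j(0)^{2^j+1}$. Its first half has least period $2^j$, and this period persists for exactly $\ell$ letters. These factors are thus distinct, and $p_u(4^i)\ge(i-1)4^i/2$. As $p_u$ is non-decreasing, $p_u(n)$ has order $n\log n$.
\end{example}

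\begin{lemma}\label{l:horseshoe}\mbox{}
\begin{enumerate}[\upshape(i)]
\item If $\be$ is not tame, then $\Omega_{\be}$ contains an uncountable subshift disjoint from~$E$.
\item If $\Omega_{\be}$ contains an uncountable subshift disjoint from $E$, then there is a horseshoe whose orbits stay in a clopen subset of $K\setminus E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\{z,z'\}^\infty\subseteq\Omega_{\be}$ be a horseshoe, and define $\tau(0)=zz'$, $\tau(1)=z'z$. These are distinct words of the same length~$\ell$. Hence only finitely many $v\in\{0,1\}^\infty$ satisfy $T^j\tau(v)\in E$ for some $0\le j<\ell$. Sturmian shifts of different slopes are disjoint and uncountable, so one of them, say $\Sigma$, contains no such~$v$. Take $\bigcup_{j<\ell}T^j\tau(\Sigma)$.

(ii) Let $Y$ be the subshift. As $K\setminus E$ is open, it contains the union $Q$ of the cylinders of length $n$ meeting $Y$, for some~$n$. The sequences whose orbits stay in $Q$ correspond to the infinite paths in a finite graph, whose vertices are these cylinders. There are uncountably many such paths, so some vertex has two different first return paths. They give the horseshoe.
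\end{proof}

\begin{proposition}\label{p:closed}
We have $h(\Omega_{\be})=0$ if and only if $\be$ is tame. The set of tame tuples is closed.
\end{proposition}

\begin{proof}
By the variational principle~\cite{Wal}, a subshift with positive entropy carries an ergodic measure with positive entropy. A typical point contains all words of positive measure, so its complexity is exponential. By Proposition~\ref{p:complexity}, this is impossible if $\be$ is tame.

If $\be$ is not tame, then Lemma~\ref{l:horseshoe} gives a horseshoe whose orbits stay in a union $Q\subseteq K\setminus E$ of cylinders of some length~$n$. We have $Q\subseteq K_{\be'}$ whenever each $e_i'$ has the same first $n$ letters as~$e_i$. Such a tuple $\be'$ is not tame.
\end{proof}

\section{Induction}\label{s:induction}

In this section, $\be$ is tight and tame. A frame $\cU$ is \emph{adapted} to $\be$ if its union $U$ meets $\omega(e_i)$ for each~$i$. By Lemma~\ref{l:omega}, each endpoint then visits $U$ with bounded gaps. An edge is \emph{active} if it is used by some endpoint. If $\cU$ has $k$ cells, then there are at most $2rN(r,k)$ active edges. We number the cells and the active edges from left to right, and we regard the active edges as the letters of an alphabet $B(\cU)=\{1,\dots,b\}$.

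Let $(w_i,V_i)$ be the entrance whose domain contains~$e_i$. Consider the tuples $\bx=(x_1,\dots,x_{2r})$ in which $x_i$ is an infinite path of active edges starting at~$V_i$. If $x_i$ spells the sequence $y_i$, we put
\[
\Phi_{\cU}(\bx):=(w_1y_1,\dots,w_{2r}y_{2r}),\qquad
Z(\be,\cU):=\{\bx:\Phi_{\cU}(\bx)\ \text{is tame}\}.
\]
Thus $Z(\be,\cU)$ is a set of tuples of sequences over $B(\cU)$. It contains the tuple of paths followed by the endpoints, which is mapped to~$\be$.

\begin{proposition}\label{p:finite}
For fixed $r$ and $k$, only finitely many different sets $Z(\be,\cU)$ arise from tight tame tuples $\be$ and adapted frames $\cU$ with at most $k$ cells.
\end{proposition}

\begin{proof}
Let $\bx$ and $y_i$ be as above, and let $\be'=\Phi_{\cU}(\bx)$. For a sequence $y$, let $\kappa(y)\in\{<,=,>\}^{2r}$ record how $y$ compares with $y_1,\dots,y_{2r}$.

Let $(w,V)$ be an entrance and $y\in V$. If $(w,V)\ne(w_i,V_i)$, then the order of $wy$ and $e_i'$ is that of the disjoint intervals $wV$ and $w_iV_i$. Otherwise, it is determined by $\kappa(y)$ and the sign of~$w$. Hence each edge $g=(w,V)$ has a set $C_g\subseteq\{<,=,>\}^{2r}$, \emph{not depending on $\bx$}, such that for all $y\in V$
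\[
w'y\in K_{\be'}\ \text{for all non-empty suffixes $w'$ of $w$}\quad\Longleftrightarrow\quad\kappa(y)\in C_g.
\]

The \emph{colour} of an edge $g$ consists of its source, its target, its sign, the set $C_g$, and the position (left, equal or right) of its domain relative to the domain of each active edge. The \emph{type} of $(\be,\cU)$ consists of the numbers of cells and active edges, the indices of the cells $V_i$, and the information whether each colour is taken by no edge, by one edge or by at least two edges. There are finitely many types. We show that the type determines $Z(\be,\cU)$.

\smallskip\noindent
\emph{Step 1.}
Call an infinite path $g_1g_2\cdots$ \emph{admissible} if it spells a sequence of $\Omega_{\be'}$. This means that, for each $n\ge1$, the sequence $y$ spelled by $g_{n+1}g_{n+2}\cdots$ satisfies $\kappa(y)\in C_{g_n}$. If the path $g_{n+1}g_{n+2}\cdots$ does not start at $V_i$, then the order of $y$ and $y_i$ is given by the order of the cells. Otherwise, either this path equals $x_i$, or the order is given by the first edges where the two paths differ and the signs of the preceding edges. The edge of $x_i$ at that place is active, so the relative position is recorded in the colours. Therefore, admissibility depends only on $\bx$, the type, and the sequence of colours of the path.

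\smallskip\noindent
\emph{Step 2.}
We claim that $\be'$ is not tame if and only if
\begin{equation}\label{e:loops}
\begin{gathered}
\text{there are closed paths $\gamma,\gamma'$ at one cell, with $\gamma\gamma'\ne\gamma'\gamma$,}\\
\text{all of whose infinite concatenations are admissible.}
\end{gathered}
\end{equation}
By \eqref{e:path}, such paths spell non-commuting words and thus give a horseshoe.

Conversely, let $\{z,z'\}^\infty\subseteq\Omega_{\be'}$ be a horseshoe. An orbit avoiding $U$ also avoids the intervals $w_iV_i$, so its points compare with $e_i'$ as they do with~$e_i$. Since $\be$ is tame, some orbit of the horseshoe must visit a cell~$V$. Hence there is a word $svs'\in\{z,z'\}^*$ with $[v]\subseteq V$. The words $v_1=vs'zz's$ and $v_2=vs'z'zs$ are distinct and have equal length. They satisfy $v_jV\subseteq V$ and $\{v_1,v_2\}^\infty\subseteq\Omega_{\be'}$. By \eqref{e:path}, they are spelled by closed paths as in \eqref{e:loops}.

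\smallskip\noindent
\emph{Step 3.}
Suppose that \eqref{e:loops} holds for $\bx$, and let $\lambda,\lambda'$ be the words of colours of $\gamma,\gamma'$. Consider a second tuple with an adapted frame of the same type.

If $\lambda\lambda'\ne\lambda'\lambda$, choose any paths with colours $\lambda,\lambda'$ in the second frame. If $\lambda\lambda'=\lambda'\lambda$, then $\gamma\gamma'$ and $\gamma'\gamma$ are different paths with the same colours, so some colour in $\lambda\lambda'$ is taken by at least two edges. We can then choose two different closed paths with colours $\lambda\lambda'$ in the second frame. In both cases, Step~1 shows that \eqref{e:loops} holds for $\bx$ in the second frame. By symmetry and Step~2, the two sets $Z$ are equal.
\end{proof}

An \emph{elementary step} leads from an adapted frame $\cU$ to an adapted frame $\cU'$, either by cutting or by deleting one cell that has no active loop. Here, a \emph{loop} is an edge from a cell to itself, and the trivial cut is allowed.

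\begin{lemma}\label{l:step}
For each elementary step, there are a non-erasing substitution $\sigma:B(\cU')^*\to B(\cU)^*$ and words $p_i\in B(\cU)^*$, with $|\sigma(b)|\le2$ for all letters $b$ and $|p_i|\le1$, such that
\[
\Phi_{\cU'}(\bx)=\Phi_{\cU}\big(p_1\sigma(x_1),\dots,p_{2r}\sigma(x_{2r})\big)
\]
for all $\bx$ in the domain of $\Phi_{\cU'}$. In particular, $\bx\mapsto(p_i\sigma(x_i))_i$ maps $Z(\be,\cU')$ into $Z(\be,\cU)$.
\end{lemma}

\begin{proof}
For a cut, let $\sigma$ map $(w,V')$ to $(w,V)$, where $V$ is the old cell containing $V'$, and let all $p_i$ be empty.

Suppose that a cell $V$ is deleted. By \eqref{e:path}, each active edge of $\cU'$ corresponds to a path of active edges of $\cU$ whose inner vertices are equal to~$V$. As $V$ has no active loop, this path has length at most two. This defines~$\sigma$. If $V_i\ne V$, let $p_i$ be empty. If $V_i=V$, let $p_i$ be the edge whose domain contains $T^{|w_i|}e_i$; it leads to a cell of~$\cU'$.
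\end{proof}

\begin{lemma}\label{l:delete}
Let $\cU=\cW\cup\{V\}$ be a frame with $k$ cells, where $V\notin\cW$ and $\cW$ is adapted. Then finitely many elementary steps lead from $\cU$ to $\cW$, through frames with at most $k+2$ cells.
\end{lemma}

\begin{proof}
Let $\nu(V)$ be the number of entrance domains of $\cW$ that lie in $V$ and contain a suffix of an endpoint. It is finite because the endpoints visit $\cW$ with bounded gaps. By \eqref{e:path}, the domain of each active edge of $\cU$ starting at $V$ contains one of these entrance domains. We use induction on $\nu(V)$.

If $V$ has no active loop, we delete it. Otherwise, at least two active edges start at $V$, since the endpoints return to~$\cW$. Let $g$ be the leftmost or the rightmost of them. Cut $V$ at the inner end of the domain of $g$ into a cell $V^+$, containing this domain, and a cell $V^-$, containing the domains of the other active edges. Then $\nu(V^-)<\nu(V)$.

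Suppose first that $V$ has exactly one active loop. We show that $k+1$ cells suffice in this case. Choose $g$ different from the loop. The only active edge starting at $V^+$ then leads to $\cW$, so we can delete~$V^+$. For the same reason, $V^-$ has at most one active loop in the frame $\cW\cup\{V^-\}$, and we conclude by induction.

In the general case, $V^+$ has at most one active loop, because all active edges starting at $V^+$ come from~$g$. By the first case, applied with $\cW\cup\{V^-\}$ in place of $\cW$, we can remove $V^+$ using at most $k+2$ cells. We conclude again by induction.
\end{proof}

\begin{proposition}\label{p:sequence}
There is an infinite sequence of elementary steps, starting at the frame $\{A^\infty\}$ and passing through frames with at most $6r+2$ cells, such that the following holds for each~$i$.
\begin{enumerate}[\upshape(i)]
\item If $e_i$ is not eventually periodic, then $|w_i|\to\infty$ along the sequence.
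\item If $e_i$ is eventually periodic, then, in all but finitely many frames, the path followed by $T^{|w_i|}e_i$ repeats a single loop.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose one point in each of the distinct minimal sets among the $\omega(e_i)$, and let $F$ be the set of these at most $2r$ points. In an infinite minimal set, which is uncountable, we choose a point that is not a suffix of an endpoint.

Let $\cU_0=\{A^\infty\}$, and let $\cU_{n+1}$ consist of the edge domains of $\cU_n$ that meet~$F$. The points of $F$ are recurrent, so by induction $F$ lies in the union $U_n$ of~$\cU_n$. Each cell of $\cU_n$ meets $F$ and lies in a cylinder of length~$n$. Hence the sets $U_n$ decrease to~$F$.

To pass from $\cU_n$ to $\cU_{n+1}$, cut at both ends of the chosen domains, which gives at most $6r$ cells. Then remove the superfluous cells one at a time by Lemma~\ref{l:delete}. All intermediate frames have at most $6r+2$ cells, and their unions lie between $U_{n+1}$ and~$U_n$.

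If $e_i$ is not eventually periodic, then its orbit avoids $F$, which gives~(i). If $e_i$ is eventually periodic, then its orbit is finite. For large $n$, it meets $U_n$ only in the chosen point of the periodic orbit $\omega(e_i)$, which gives~(ii).
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:graph}]
The vertices of $\Gamma_{A,r}$ are pairs $(B,Z)$ of an alphabet and a non-empty set $Z\subseteq(B^\infty)^{2r}$. The root is $(A,Z_0)$, where $Z_0$ is the set of all tame tuples. The other vertices are the pairs $(B(\cU),Z)$, where $\cU$ is a frame with at most $6r+2$ cells adapted to a tight tame tuple $\be$, and $Z$ is a non-empty set of the form
\begin{equation}\label{e:frozen}
\{\bx\in Z(\be,\cU):x_i=\overline{g_i}\ \text{for all}\ i\in I\},
\end{equation}
with a possibly empty set $I\subseteq\{1,\dots,2r\}$ and letters $g_i\in B(\cU)$. By Propositions~\ref{p:edges} and~\ref{p:finite}, there are finitely many vertices.

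We draw an arrow $(B,Z)\to(B',Z')$ for each label $(\sigma;p_1,\dots,p_{2r})$ that satisfies the length bounds of the theorem and
\[
\big(p_1\sigma(x_1),\dots,p_{2r}\sigma(x_{2r})\big)\in Z\quad\text{for all}\ \bx\in Z'.
\]
This gives a finite graph.

(i) Let a path generate~$\be$. Choose an element of the set $Z$ at the vertex reached after $n$ arrows, and map it back to the root. We obtain a tame tuple whose $i$-th entry starts with the product of the first $n$ factors in \eqref{e:product}. These tuples converge to $\be$, so $h(\Omega_{\be})=0$ by Proposition~\ref{p:closed}.

(ii) Let $\be$ be tight with $h(\Omega_{\be})=0$. The edges of the frame $\{A^\infty\}$ are the letters of~$A$. Hence there is an arrow from the root to the vertex given by $Z(\be,\{A^\infty\})$, where $\sigma$ maps each active edge to its letter and $p_i$ is the first letter of~$e_i$. By Lemma~\ref{l:step}, the elementary steps of Proposition~\ref{p:sequence} continue this arrow to an infinite path. The partial products in \eqref{e:product} are the successive words~$w_i$. They converge to $e_i$ if $e_i$ is not eventually periodic.

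Let $I$ be the set of the remaining indices. From some frame on, the path followed by $T^{|w_i|}e_i$ is a constant sequence $\overline{g_i}$ for each $i\in I$. From there on, replace $Z(\be,\cU)$ by its non-empty subset \eqref{e:frozen}. For two consecutive such frames, with loops $g_i$ and $g_i'$, we have $p_i\sigma(\overline{g_i'})=\overline{g_i}$. Hence the same labels still define arrows. It also follows that $g_i\sigma(\overline{g_i'})=\overline{g_i}$, so we may replace $p_i$ by $g_i$ in all these labels, for $i\in I$. Along the new path, the partial products are still prefixes of the $e_i$, and all their lengths tend to infinity. Thus this path generates~$\be$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:orbit}]
Statement (i) is Proposition~\ref{p:edges} for a frame consisting of one cylinder. Statement (ii) is Proposition~\ref{p:complexity}, and it is sharp by Example~\ref{ex:sharp}.

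By Lemma~\ref{l:omega}, $\omega(u)$ is minimal. An infinite minimal subshift of $\Omega_{\be}$ is uncountable, so it contains an endpoint by Lemma~\ref{l:horseshoe}\,(ii); this endpoint is not eventually periodic. If some $u\in\Omega_{\be}$ is not eventually periodic, then $\omega(u)$ is such a subshift. This proves~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
(i) By \eqref{e:lex}, a sequence of $V_{\cS}$ whose orbit avoids the endpoints belongs to~$U_{\cS}$. If $h(V_{\cS})>0$, then $U_{\cS}$ therefore contains a horseshoe, by Proposition~\ref{p:closed} and Lemma~\ref{l:horseshoe}. Hence $U_{\cS}$ has zero entropy if and only if $V_{\cS}$ does. As $V_{\cS}$ is non-empty, it is given by a tight tuple, and Theorem~\ref{t:graph} applies.

(ii) If $h(V_{\cS})>0$, then the same results give an uncountable subshift $Y\subseteq U_{\cS}$. By cancelling common prefixes, we see that $Y\subseteq U_{\cS'}$ holds for a system $\cS'$ if and only if
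\[
\pi_{\cS'}(Y\cap[i])\cap\pi_{\cS'}([j])=\emptyset\quad\text{for all letters}\ i\ne j.
\]
These sets are compact, and $\pi_{\cS'}\to\pi_{\cS}$ uniformly as $\cS'\to\cS$. Hence $U_{\cS'}$ is uncountable for all $\cS'$ close to~$\cS$.
\end{proof}

\section{Open problems}

\begin{enumerate}[\upshape(i)]
\item Find an explicit graph with the properties of Theorem~\ref{t:graph} for two holes. How fast does the least possible number of vertices grow with~$r$?
\item Can the bound in Theorem~\ref{t:orbit}\,(i) be replaced by a polynomial in~$r$?
\item The sequence in Example~\ref{ex:sharp} is not recurrent. What is the largest possible complexity of a minimal subshift of a shift $\Omega_{\be}$ with zero entropy?
\item For $m\ge2$, which paths of $\Gamma_{A,m+1}$ come from alphabet--base systems?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BK}
M. Boshernitzan, I. Kornfeld, \emph{Interval translation mappings}, Ergodic Theory Dynam. Systems {\bf 15} (1995), 821--832.

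\bibitem{DT}
J.-M. Dumont, A. Thomas, \emph{Syst\`emes de num\'eration et fonctions fractales relatifs aux substitutions}, Theoret. Comput. Sci. {\bf 65} (1989), 153--169.

\bibitem{Dur}
F. Durand, \emph{A characterization of substitutive sequences using return words}, Discrete Math. {\bf 179} (1998), 89--101.

\bibitem{FW}
N. J. Fine, H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. {\bf 16} (1965), 109--114.

\bibitem{Gle}
P. Glendinning, \emph{Renormalization for the boundary of chaos in piecewise monotonic maps with a single discontinuity}, Nonlinearity {\bf 27} (2014), R143--R162.

\bibitem{GS01}
P. Glendinning, N. Sidorov, \emph{Unique representations of real numbers in non-integer bases}, Math. Res. Lett. {\bf 8} (2001), 535--543.

\bibitem{GS15}
P. Glendinning, N. Sidorov, \emph{The doubling map with asymmetrical holes}, Ergodic Theory Dynam. Systems {\bf 35} (2015), 1208--1228.

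\bibitem{Hof}
F. Hofbauer, \emph{On intrinsic ergodicity of piecewise monotonic transformations with positive entropy}, I and II, Israel J. Math. {\bf 34} (1979), 213--237, and {\bf 38} (1981), 107--115.

\bibitem{KLP}
V. Komornik, A. C. Lai, M. Pedicini, \emph{Generalized golden ratios of ternary alphabets}, J. Eur. Math. Soc. {\bf 13} (2011), 1113--1146.

\bibitem{KLZ}
V. Komornik, J. Lu, Y. Zou, \emph{Expansions in multiple bases over general alphabets}, Acta Math. Hungar. {\bf 166} (2022), 481--506.

\bibitem{KSZ}
V. Komornik, W. Steiner, Y. Zou, \emph{Unique double base expansions}, arXiv:2209.02373.

\bibitem{LM}
R. Labarca, C. G. Moreira, \emph{Essential dynamics for Lorenz maps on the real line and the lexicographical world}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 23} (2006), 683--694.

\bibitem{Ler}
J. Leroy, \emph{An $S$-adic characterization of minimal subshifts with first difference of complexity $1\le p(n+1)-p(n)\le2$}, arXiv:1305.0434.

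\bibitem{LSZ}
J. Lu, W. Steiner, Y. Zou, \emph{Hausdorff dimension of double base expansions and binary shifts with a hole}, arXiv:2509.04227.

\bibitem{Mar}
M. Martens, \emph{Distortion results and invariant Cantor sets of unimodal maps}, Ergodic Theory Dynam. Systems {\bf 14} (1994), 331--349.

\bibitem{Mis}
M. Misiurewicz, \emph{Horseshoes for mappings of the interval}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. {\bf 27} (1979), 167--169.

\bibitem{Rau}
G. Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. {\bf 34} (1979), 315--328.

\bibitem{Ste}
W. Steiner, \emph{Thue--Morse--Sturmian words and critical bases for ternary alphabets}, Bull. Soc. Math. France {\bf 148} (2020), 597--611.

\bibitem{Wal}
P. Walters, \emph{An introduction to ergodic theory}, Springer, New York, 1982.

\end{thebibliography}
\end{document}
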